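\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\BA}{\mathbb A} \nc{\BC}{\mathbb C} \nc{\BP}{\mathbb P}
\nc{\BQ}{\mathbb Q} \nc{\BT}{\mathbb T} \nc{\BZ}{\mathbb Z}
\nc{\CA}{\mathcal A} \nc{\CB}{\mathcal B} \nc{\CF}{\mathcal F}
\nc{\CP}{\mathcal P} \nc{\CQ}{\mathcal Q}
\nc{\sE}{\mathsf E} \nc{\sK}{\mathsf K} \nc{\sL}{\mathsf L} \nc{\sN}{\mathsf N}
\nc{\bD}{\mathbf D} \nc{\bh}{\mathbf h} \nc{\bx}{\mathbf x}
\nc{\bp}{\mathbf p} \nc{\bq}{\mathbf q}
\nc{\fA}{\mathfrak A} \nc{\fe}{\mathfrak e} \nc{\fm}{\mathfrak m}
\nc{\ud}{{\underline d}} \nc{\la}{\lambda}
\nc{\eu}{\operatorname{eu}} \nc{\rk}{\operatorname{rk}}
\nc{\ch}{\operatorname{ch}}
\DeclareMathOperator*{\Res}{Res}
\nc{\mc}[3]{\langle #1|#2|#3\rangle}

\begin{document}

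\title{The Yangian action on affine Laumon spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Finkelberg, Negut and Rybnikov proved that the affine Yangian of
$\mathfrak{sl}_n$, $n>2$, acts by correspondences on the localized equivariant
cohomology of affine Laumon spaces. We give a short proof. Each matrix
coefficient is read off from the Chern series of a rank one sheaf on a line.
The relations with at most one raising and at most one lowering operator follow
at once, and a cancellation lemma forces the remaining quadratic and Serre
relations. We also reprove that the affine Gelfand-Tsetlin algebra maps onto
the cohomology ring, by comparing the determinants of two triangular matrices.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Affine Laumon spaces and the affine Yangian}
The subject of this note is the main theorem of~\cite{ffnr}. Let $\CP_\ud$ be
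the affine Laumon spaces, which parametrize framed parabolic sheaves of rank
$n>2$ on $\BP^1\times\BP^1$, and let $M$ be the sum of their localized
equivariant cohomology groups. Theorems~3.19 and~3.20 of {\em loc.~cit.} say
that the elementary correspondences between these spaces make $M$ a module over
the affine Yangian $\widehat Y$, and give the matrices of the generators in the
fixed point basis. They are Theorems~\ref{main} and~\ref{coef} below.

The original proof starts with the finite Laumon spaces. It identifies their
fixed point basis with the Gelfand-Tsetlin basis of a Verma module, passes from
the RTT presentation of $Y(\mathfrak{sl}_n)$ to Drinfeld's, and carries the
relations over to $\CP_\ud$ through a moduli stack from~\cite{bf}. The matrix
coefficients require a separate computation with orbifold sheaves.
A.~Tsymbaliuk~\cite{ts} gave a direct proof of the $K$-theoretic version. It
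checks every relation on matrix coefficients, with cases according to the
positions of two or three boxes. A.~Negut~\cite{ne} recast that action by means
of the shuffle realization of the quantum toroidal algebra. For recent
applications of the theorem see~\cite{bmrt}.

The proof below has two steps. First, the correspondence is a projectivization
over each of its two factors, and this gives the matrix coefficients without
computing the tangent spaces of $\CP_\ud$ (Lemma~\ref{tangent}). Second, an
expression in the raising operators vanishes as soon as it commutes with enough
lowering operators (Lemma~\ref{cancel}). Thanks to this, we never compute a
matrix coefficient of a product of two raising or two lowering operators. No
representation theory is used. From geometry we take for granted the existence,
smoothness, connectedness and dimension statements in~\ref{sheaves}
and~\ref{corr}, which belong to the setting of the theorem, and equivariant
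localization.

\subsection{Cohomology rings}
The second principal result of~\cite{ffnr}, Theorem~4.2, is that the Cartan
currents of $\widehat Y$ generate the equivariant cohomology ring of $\CP_\ud$,
localized only in the two loop parameters. It is derived there from a
decomposition of the diagonal. That method integrates over $\CP_\ud$, which is
not complete, so it needs some control of denominators. (For Nakajima varieties
K.~McGerty and T.~Nevins~\cite{mn} construct a compactification.) In
Section~\ref{rings} we prove the theorem without integration: we write down
tautological classes with triangular restrictions to the fixed points and
compare them with the classes of cells. Sections~\ref{setup}
and~\ref{relations} do not depend on this part.

\subsection{Acknowledgments}
Several ideas are borrowed. Viewing a nested moduli space as a
projectivization goes back to G.~Ellingsrud and S.~A.~Str{\o}mme~\cite{es}. The
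treatment of $[\bx^+,\bx^-]$ by residues, unions and intersections follows
\cite{na,v,bf}. Lemma~\ref{cancel} is a box by box form of the classical
argument for the Serre relations in~\cite[\S\S1.5, 3.3]{k}. In
Lemma~\ref{pairing}, part~a) is known (see~\cite{ne}), the complex is
H.~Nakajima's~\cite{na}, and part~c) is a rank one form of A.~Kuznetsov's
section in~\cite{ffnr}. The classes in~\ref{classes} imitate the stable
envelopes of~\cite{mo}, a variant of which was applied to $\CP_\ud$ by
C.~Shen~\cite{sh}. Adapting the order of the framing to a specialization of the
parameters is familiar from standard modules~\cite{vv}.

\section{Parabolic sheaves and the affine Yangian}
\label{setup}

\subsection{Parabolic sheaves}
\label{sheaves}
Fix $n>2$. Let $z,y$ be the coordinates on $\BP^1\times\BP^1$, and put
$\bD_0=\{y=0\}$, $\bD_\infty=\{z=\infty\}\cup\{y=\infty\}$,
$\BA^1=\bD_0\setminus\bD_\infty$. A {\em parabolic sheaf} of degree
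$\ud=(d_i)_{i\in\BZ/n}$ is an increasing chain $(\CF_i)_{i\in\BZ}$ of torsion
free sheaves of rank $n$ with
$$\CF_{i+n}=\CF_i(\bD_0),\qquad c_1(\CF_i)=i[\bD_0],\qquad c_2(\CF_i)=d_i,$$
framed as follows. Near $\bD_\infty$ each $\CF_i$ is locally free and each
$\CF_i/\CF_{i-1}$ is a line bundle on $\bD_0$. The bundle $\CF_0|_{\bD_\infty}$
is given a basis $w_1,\dots,w_n$, and for $1\le l\le n$ the image of
$\CF_{l-n}$ in the fiber of $\CF_0$ at $(\infty,0)$ is spanned by
$w_1,\dots,w_l$.

These objects have a fine moduli space $\CP_\ud$. It is smooth, connected and
quasiprojective, of dimension $2|\ud|=2\sum d_i$; see~\cite{fgk}
and~\cite[Section~3]{bf}. The torus $\BT=(\BC^*)^{n+2}$ acts on it by rescaling
$z,y,w_l$, whose weights we call $\hbar,\hbar',-x_l$. The character of weight
$w$ is written $e^w$. For virtual characters we put
$(\sum m_we^w)^\vee=\sum m_we^{-w}$ and $\eu(\sum m_we^w)=\prod w^{m_w}$.

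\subsection{Fixed points}
Define $v_j$ for $j\in\BZ$ by $v_{l-n}=w_l$ $(1\le l\le n)$ and
$v_{j-n}=yv_j$. The weights
$\omega_j=-x_{j\bmod n}+\lfloor -j/n\rfloor\hbar'$ of the $v_j$ are pairwise
distinct modulo $\BZ\hbar$. A $\BT$-fixed sheaf splits into rank one summands
along the $w_l$, and these are spanned by monomials. So the fixed points are
the chains given on $\BA^2$ by
\begin{equation}
\label{fixed}
\CF_i=\bigoplus_{j\le i}z^{d_{ij}}\BC[z]v_j,\qquad
d_{i+n,j+n}=d_{ij}\ge d_{i+1,j},\qquad d_{ij}=0\ \text{ for } i\gg j.
\end{equation}

A {\em box} is a triple of integers $(i,j,a)$ with $j\le i$, $a\ge0$, where
$(i,j,a)$ and $(i+n,j+n,a)$ are identified. Its {\em successors} are
$(i+1,j,a)$ and $(i,j,a+1)$. A {\em diagram} is a finite set of boxes closed
under taking predecessors. The chains~\eqref{fixed} correspond to the diagrams
$\la=\{(i,j,a):a<d_{ij}\}$. A box $b\notin\la$ is {\em addable} if
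$\la+b:=\la\cup\{b\}$ is a diagram, and $b\in\la$ is {\em removable} if $\la-b$
is one. When we say that $b$ has {\em color} $i\in\BZ$, we write $b=(i,j,a)$
and put
$$p_b=\omega_j+a\hbar,\qquad c_b=p_b+\tfrac{1-i}2\hbar.$$
Different boxes of color $i$ have different $c_b$.

\subsection{Correspondences}
\label{corr}
Let $\ud+i$ be $\ud$ with $d_i$ increased by $1$. Let $\sE=\sE_{\ud,i}$ be the
moduli space of pairs $\CF_\bullet\supset\CF'_\bullet$ of degrees $\ud$ and
$\ud+i$, with projections $\bp$ to $\CP_\ud$ and $\bq$ to $\CP_{\ud+i}$. This
variety is smooth of dimension $2|\ud|+1$ (see~\cite[Section~3]{bf}). It carries
the line bundle $\sL_i$ with fibers $\Gamma(\CF_i/\CF'_i)$. Its fixed points
are the pairs $(\la,\la+b)$ with $b$ of color $i$, and there $\sL_i$ has weight
$p_b$.

\subsection{Equivariant cohomology}
Let $M$ be $\bigoplus_\ud H^\bullet_\BT(\CP_\ud)$ with scalars extended to
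$\BC(x_1,\dots,x_n,\hbar,\hbar')$. It has a basis of classes $|\la\rangle$
which restrict to $1$ at $\la$ and to $0$ at the other fixed points. We write
$\mc\mu R\la$ for the coefficient of $|\mu\rangle$ in $R|\la\rangle$. Direct
images are defined by the localization formula.

The universal quotient $\CQ_i=\CF_i/\CF_{i-1}$ is a sheaf of rank one on
$\CP_\ud\times\BA^1$, flat over $\CP_\ud$. Let $Q_i\in K_\BT(\CP_\ud)$ be its
derived restriction to $z=0$, and let $Y_i(t)$ be multiplication by
$\sum_r(-1)^rc_r(Q_i)t^{1-r}$. With $p_{ij}=\omega_j+d_{ij}\hbar$, their values
at $\la$ are, by~\eqref{fixed},
\begin{equation}
\label{QY}
Q_i^\la=e^{p_{ii}}+\sum_{j<i}(e^{p_{ij}}-e^{p_{i-1,j}}),\qquad
Y_i^\la(t)=(t-p_{ii})\prod_{j<i}\frac{t-p_{ij}}{t-p_{i-1,j}}.
\end{equation}
Factors with different $j$ have no zeros or poles in common. Two properties
follow.
\begin{itemize}
\item[(A)] The zeros of $Y_i^\la(t)$ are the $p_b$ for addable $b$ of color
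$i$. The poles of $Y_{i+1}^\la(t+\hbar)$ are the $p_b$ for removable $b$ of
color $i$. All of them are simple.
\item[(B)] Put $\rho(t)=1-\hbar/t$. Adding a box $b$ of color $i$ multiplies
$Y_i^\la(t)$ by $\rho(t-p_b)$, divides $Y_{i+1}^\la(t)$ by $\rho(t-p_b)$, and
does not change $Y_k^\la$ for $k\not\equiv i,i+1\pmod n$.
\end{itemize}

\subsection{Affine Yangian}
The $\BC[\hbar,\hbar']$-algebra $\widehat Y$ of~\cite{g,ffnr} has generators
$\bh_{k,r},\bx^\pm_{k,r}$ $(1\le k\le n,\ r\ge0)$. Form the series
$$\bh_k(u)=1+\hbar\sum_r\bh_{k,r}u^{-r-1},\qquad
\bx_k^\pm(u)=\hbar\sum_r\bx^\pm_{k,r}u^{-r-1},$$
and extend the notation to all $k\in\BZ$ by
\begin{equation}
\label{period}
\bh_{k-n}(u)=\bh_k(u-\hbar'-\tfrac n2\hbar),\qquad
\bx^\pm_{k-n}(u)=\bx^\pm_k(u-\hbar'-\tfrac n2\hbar).
\end{equation}
For integers $k,l$ with $|k-l|\le n-2$ put
$a_{kl}=2\delta_{kl}-\delta_{|k-l|,1}$. The relations, for all such pairs, are
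\begin{gather}
[\bh_{k,r},\bh_{l,s}]=0,\qquad
[\bh_{k,0},\bx^\pm_{l,s}]=\pm a_{kl}\bx^\pm_{l,s},\tag{Y1}\label{Y1}\\
2[\bh_{k,r+1},\bx^\pm_{l,s}]-2[\bh_{k,r},\bx^\pm_{l,s+1}]=
\pm\hbar a_{kl}(\bh_{k,r}\bx^\pm_{l,s}+\bx^\pm_{l,s}\bh_{k,r}),
\tag{Y2}\label{Y2}\\
[\bx^+_{k,r},\bx^-_{l,s}]=\delta_{kl}\bh_{k,r+s},\tag{Y3}\label{Y3}\\
2[\bx^\pm_{k,r+1},\bx^\pm_{l,s}]-2[\bx^\pm_{k,r},\bx^\pm_{l,s+1}]=
\pm\hbar a_{kl}(\bx^\pm_{k,r}\bx^\pm_{l,s}+\bx^\pm_{l,s}\bx^\pm_{k,r}),
\tag{Y4}\label{Y4}\\
[\bx^\pm_{k,r},[\bx^\pm_{k,r'},\bx^\pm_{l,s}]]+
[\bx^\pm_{k,r'},[\bx^\pm_{k,r},\bx^\pm_{l,s}]]=0\quad\text{if }|k-l|=1.
\tag{Y5}\label{Y5}
\end{gather}
This is the presentation of~\cite[3.15]{ffnr}. The modified relations there are
\eqref{Y2} and~\eqref{Y4} for $\{k,l\}=\{0,1\}$, and the other relations for
$\{n,1\}$ are equivalent to those for $\{0,1\}$.

\subsection{The action of the generators}
For $i\in\BZ$ put $c=c_1(\sL_i)+\frac{1-i}2\hbar$, and define operators on $M$
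by
\begin{equation}
\label{ops}
\bx^+_{i,r}=-\bq_*(c^r\cdot\bp^*),\qquad
\bx^-_{i,r}=\bp_*(c^r\cdot\bq^*),\qquad
\bh_i(u)=\frac{Y_{i+1}(u+\frac{i+1}2\hbar)}{Y_i(u+\frac{i-1}2\hbar)}.
\end{equation}
They satisfy~\eqref{period}, because $\sL_{i-n}=e^{\hbar'}\sL_i$ and
$Q_{i-n}=e^{\hbar'}Q_i$.

\begin{thm}
\label{main}
The operators~\eqref{ops} define a representation of $\widehat Y$ on $M$.
\end{thm}

The proof is in Section~\ref{relations}. It rests on the following formulas.

\begin{thm}
\label{coef}
Let $\mu=\la+b$, where $b$ has color $i$. Then
\begin{align*}
\mc\mu{\bx^+_{i,r}}\la&=c_b^r\,Y^\la_{i+1}(p_b+\hbar)
=\hbar^{-1}c_b^r\Res_{t=p_b}Y^\mu_{i+1}(t+\hbar),\\
\mc\la{\bx^-_{i,r}}\mu&=c_b^r\,Y^\mu_i(p_b)^{-1}
=-\hbar^{-1}c_b^r\Res_{t=p_b}Y^\la_i(t)^{-1}.
\end{align*}
These are nonzero, and $\bx^\pm_{i,r}$ have no other nonzero coefficients.
\end{thm}

Write $T_\la$ and $T_{\la\mu}$ for the characters of the tangent spaces of
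$\CP_\ud$ at $\la$ and of $\sE$ at $(\la,\mu)$. We need only their differences.

\begin{lem}
\label{tangent}
With $p=p_b$ we have
$$T_{\la\mu}-e^{-\hbar}+1=T_\la+e^p(Q_i^\la)^\vee
=T_\mu-e^{-p-\hbar}Q^\mu_{i+1}.$$
\end{lem}

\begin{proof}
Choose an equivariant exact sequence $0\to\CA\to\CB\to\CQ_i\to0$ on
$\CP_\ud\times\BA^1$ with $\CB$ locally free. Then $\CA$ is flat over $\CP_\ud$
and torsion free on each fiber $\BA^1$, so it is locally free, and
$\rk\CB=\rk\CA+1$.

A point of $\sE$ is a parabolic sheaf $\CF_\bullet$ with a length one quotient
of $\CF_i/\CF_{i-1}$. Such a quotient consists of a point $s\in\BA^1$ and a
quotient line of $\CB_s$ on which $\CA_s$ vanishes. This holds in families as
well. Hence $\sE$ is the zero scheme of a section of $\CA^\vee\otimes\sL$ on
the bundle of quotient lines $\CB\to\sL$, and $\sL|_\sE=\sL_i$. Its codimension
is $\rk\CA$. This scheme is reduced: it is Cohen-Macaulay by the codimension
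count, irreducible since it is connected with smooth reduction, and isomorphic
to the base where $\CQ_i$ is invertible. Being a smooth zero scheme of the
expected codimension, it has normal bundle $\CA^\vee\otimes\sL$. So
$$T_{\la\mu}=T_\la+e^{-\hbar}+(e^p\CB^\vee-1)-e^p\CA^\vee,$$
which is the first equality.

A point of $\sE$ is also a parabolic sheaf $\CF'_\bullet$ with a length one
subsheaf of $\CF'_{i+1}/\CF'_i$. Resolve $\CQ_{i+1}$ on
$\CP_{\ud+i}\times\BA^1$ by $\CA'\to\CB'$. In any family, the snake lemma for
multiplication by $z-s$ identifies the kernel of $z-s$ on $\CQ_{i+1}$ with the
kernel of $\CA'_s\to\CB'_s$, raising weights by $\hbar$. Hence the same scheme
$\sE$ is cut out by a section of $\sK^\vee\otimes\CB'$ on the bundle of lines
$\sK\subset\CA'$, and $\sK|_\sE=e^\hbar\sL_i$. The codimension is
$\rk\CA'+1=\rk\CB'$. So
$$T_{\la\mu}=T_\mu+e^{-\hbar}+(e^{-p-\hbar}\CA'-1)-e^{-p-\hbar}\CB',$$
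which gives the second equality.
\end{proof}

\subsection{Proof of Theorem~\ref{coef}}
By localization, only fixed points of $\sE$ contribute, and
\begin{equation}
\label{loc}
\mc\mu{\bx^+_{i,r}}\la=-c_b^r\eu(T_\mu-T_{\la\mu}),\qquad
\mc\la{\bx^-_{i,r}}\mu=c_b^r\eu(T_\la-T_{\la\mu}).
\end{equation}
These are nonzero, as the fixed points are isolated. By Lemma~\ref{tangent},
$$T_\mu-T_{\la\mu}=-e^{-\hbar}+\bigl(e^{-p-\hbar}Q^\mu_{i+1}+1\bigr),\qquad
T_\la-T_{\la\mu}=-e^{-\hbar}+\bigl(1-e^p(Q_i^\la)^\vee\bigr).$$
The term $-e^{-\hbar}$ contributes $-\hbar^{-1}$. By~(A), the Euler class of
the second bracket is $\Res_{t=p}Y_i^\la(t)^{-1}$. The first bracket has rank
$2$, so its Euler class equals that of its dual, which is
$\Res_{t=p}Y^\mu_{i+1}(t+\hbar)$. This proves the formulas with residues. The
other two follow because, by~(B),
$$Y^\mu_{i+1}(t+\hbar)=\frac{t-p+\hbar}{t-p}\,Y^\la_{i+1}(t+\hbar),\qquad
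Y_i^\la(t)^{-1}=\frac{t-p-\hbar}{t-p}\,Y_i^\mu(t)^{-1}.\eqno\qed$$

\begin{rem}
Here is the dictionary with~\cite{ffnr}. Our $u$ is $\hbar$ times the variable
used there. The series $\mathbf a_{mi}(u)$ of that paper is
$\hbar^{m-i}Y_{m+1}(\hbar u)\cdots Y_i(\hbar u)$, so the operators $\bh_{i,r}$
are the same, and they visibly do not depend on $m$. The superscripts of
$\bx^\pm$ are printed there the other way round. Our labelling is the one
that~\eqref{Y1} requires, since in both papers $\bh_{i,0}$ is
$2d_i-d_{i-1}-d_{i+1}$ plus a constant. Finally, that paper uses the basis
$[\la]=\eu(T_\la)|\la\rangle$. By~\eqref{loc}, passing to it exchanges the two
coefficients in Theorem~\ref{coef} and negates them. Inserting~\eqref{QY} in
the residues gives the products of~\cite[Theorem~3.20]{ffnr} up to a common
sign, which is absorbed by $[\la]\mapsto(-1)^{|\la|}[\la]$.
\end{rem}

\section{The relations}
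\label{relations}

In this section we prove Theorem~\ref{main}. By~\eqref{loc}, the form
$(|\la\rangle,|\mu\rangle)=\delta_{\la\mu}/\eu(T_\la)$ makes $\bx^-_{i,r}$
adjoint to $-\bx^+_{i,r}$. The $\bh_{i,r}$ are diagonal, so they commute and
are self-adjoint. It is therefore enough to treat the upper signs. Note that
for $|k-l|\le n-2$ each of the congruences $k\equiv l$, $k\equiv l\pm1\pmod n$
implies the corresponding equality.

\subsection{Relations \eqref{Y1} and \eqref{Y2}}
Let $h_k^\la(u)$ be the eigenvalue of $\bh_k(u)$ on $|\la\rangle$. If
$\mu=\la+b$ with $b$ of color $l$, then~(B) gives
\begin{equation}
\label{ratio}
\frac{h_k^\mu(u)}{h_k^\la(u)}=
\frac{u-c_b+a_{kl}\hbar/2}{u-c_b-a_{kl}\hbar/2}.
\end{equation}
Equivalently, $2(u-c_b)(h_k^\mu-h_k^\la)=\hbar a_{kl}(h_k^\mu+h_k^\la)$.
Multiply this by $\mc\mu{\bx^+_{l,s}}\la$. The coefficient of $u^0$
gives~\eqref{Y1}, and that of $u^{-r-1}$ gives~\eqref{Y2}.

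\subsection{Relation \eqref{Y3}}
An off-diagonal coefficient of the commutator leads from $\la$ to a diagram
$\mu=\la+b-b'$, where $b\ne b'$ have colors $k,l$. Both $\la+b=\la\cup\mu$ and
$\la-b'=\la\cap\mu$ are diagrams, so each of the two products contributes one
term. Put $\epsilon=\delta_{l,k}-\delta_{l,k+1}$. Theorem~\ref{coef} and~(B)
give
$$\frac{\mc\mu{\bx^+_{k,r}}{\la-b'}}{\mc{\la+b}{\bx^+_{k,r}}\la}
=\rho(p_b-p_{b'}+\hbar)^\epsilon,\qquad
\frac{\mc\mu{\bx^-_{l,s}}{\la+b}}{\mc{\la-b'}{\bx^-_{l,s}}\la}
=\rho(p_{b'}-p_b)^{-\epsilon}.$$
These ratios agree, since $\rho(t+\hbar)\rho(-t)=1$. So the two terms cancel.

Diagonal coefficients occur only for $k=l$. Express them by
Theorem~\ref{coef} in terms of $Y^\la$. A removable box $b$ of color $k$
contributes $\hbar^{-1}c_b^{r+s}\Res_{u=c_b}h_k^\la(u)$ to
$\mc\la{\bx^+_{k,r}\bx^-_{k,s}}\la$. An addable one contributes the same
expression to $-\mc\la{\bx^-_{k,s}\bx^+_{k,r}}\la$. By~(A) these $c_b$ account
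for all poles of $h_k^\la$, and the poles are simple. By the residue theorem
the total is $\hbar^{-1}$ times the coefficient of $u^{-r-s-1}$ in
$h_k^\la(u)$, as required.

\medskip

The rest is deduced from \eqref{Y1}--\eqref{Y3} by the following lemma.

\begin{lem}
\label{cancel}
Let $R$ be an operator on $M$ commuting with $\bx^-_{l,m}$ for one $l$ and all
$m\ge0$. Suppose that $\mu\setminus\la$ contains a box $b$ of color $l$ which
is removable from $\mu$ or addable to $\la$. Then $\mc\mu R\la=0$.
\end{lem}

\begin{proof}
Write $\bx^-_{l,m}=\sum_bc_b^mf_b$, where $f_b$ is the part of $\bx^-_{l,0}$
that removes $b$. On any given vector the sum $\sum_bc_b^m[R,f_b]=0$ is finite.
The $c_b$ are distinct, so $[R,f_b]=0$ for each $b$ by Vandermonde. In the two
cases we get, respectively,
\begin{align*}
\mc{\mu-b}{f_b}\mu\,\mc\mu R\la&=\mc{\mu-b}{Rf_b}\la=0
&&\text{because }b\notin\la,\\
\mc\mu R\la\,\mc\la{f_b}{\la+b}&=\mc\mu{f_bR}{\la+b}=0
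&&\text{because }b\in\mu.
\end{align*}
The coefficients of $f_b$ on the left are nonzero.
\end{proof}

\subsection{Relation \eqref{Y4}}
Let $R_{kl}(r,s)$ be the difference of the two sides of~\eqref{Y4}, and
$R'_{kl}(r,s)=0$ that of~\eqref{Y2}. The two relations have the same shape. So
\eqref{Y3} and the Leibniz rule give, for $i\in\{k,l\}$,
$$[R_{kl}(r,s),\bx^-_{i,m}]
=\delta_{ik}R'_{kl}(r+m,s)+\delta_{il}R'_{lk}(s+m,r)=0.$$
The operator $R_{kl}(r,s)$ adds two boxes, of colors $k$ and $l$, and one of
them is removable from the resulting diagram. By Lemma~\ref{cancel},
$R_{kl}(r,s)=0$.

\subsection{Relation \eqref{Y5}}
Let $|k-l|=1$, $\fe=\bx^+_{k,0}$ and $S=[\fe,[\fe,\bx^+_{l,0}]]$. A coefficient
of the left side of~\eqref{Y5} adds to $\la$ a box $b$ of color $l$ and two
boxes $b',b''$ of color $k$. If $\mu$ is the result, the coefficient equals
$c_b^s(c_{b'}^rc_{b''}^{r'}+c_{b'}^{r'}c_{b''}^r)\mc\mu S\la$. So it suffices
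to show that $\mc\mu S\la=0$.

Put $X=\bx_k^+(u+\hbar/2)$. We claim that
$$[\fe,\bh_l(u)]=X\bh_l(u),\qquad [\fe,X]=-X^2.$$
The first identity holds because, by~\eqref{ratio}, adding a box $b'$ of color
$k$ multiplies $h^\la_l(u)$ by $1-\hbar/(u+\hbar/2-c_{b'})$. For the second,
sum~\eqref{Y4} for the pair $(k,k)$ over $r+s=m-1$. The sum telescopes to
$[\bx^+_{k,m},\fe]=\hbar\sum_{r+s=m-1}\bx^+_{k,r}\bx^+_{k,s}$.

It follows that $[\fe,[\fe,\bh_l(u)]]=(-X^2+X^2)\bh_l(u)=0$. Hence
$[S,\bx^-_{l,m}]=[\fe,[\fe,\bh_{l,m}]]=0$ for all $m$, by~\eqref{Y3}.

If $b$ is not addable to $\la$, then $b'$ or $b''$ is a predecessor of $b$, so
$k\equiv l-1\pmod n$. If $b$ is not removable from $\mu$, then $b'$ or $b''$ is
a successor of $b$, so $k\equiv l+1\pmod n$. Since $n>2$, these cannot both
happen. Lemma~\ref{cancel} gives $\mc\mu S\la=0$, and Theorem~\ref{main} is
proved. \qed

\section{Cohomology rings}
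\label{rings}

\subsection{Affine Gelfand-Tsetlin subalgebra}
Fix $\ud$, and put
$$\Lambda=\BC(\hbar,\hbar')[x_1,\dots,x_n],\qquad
H=H^\bullet_\BT(\CP_\ud)\otimes_{\BC[\hbar,\hbar']}\BC(\hbar,\hbar').$$
Let $\fA\subset\widehat Y\otimes_{\BC[\hbar,\hbar']}\Lambda$ be the
$\Lambda$-subalgebra generated by the $\bh_{k,r}$. These act as multiplication
by elements of $H$, so $\psi(a)=a\cdot1$ is a homomorphism $\fA\to H$.

\begin{thm}
\label{onto}
The image $A$ of $\psi$ is all of $H$.
\end{thm}

We prove this in \ref{cells}--\ref{finish}. From~\ref{classes} on, all diagrams
have degree $\ud$.

\subsection{Cells}
\label{cells}
There is a cocharacter $\xi$ of $\BT$ such that, for every $x\in\CP_\ud$, the
limit of $\xi(t)x$ as $t\to0$ exists and is $\BT$-fixed
\cite[Remark~3.10]{ne}. In particular $\xi(w)\ne0$ for all tangent weights $w$.
By~\cite{bb} the attracting sets of the fixed points form a paving by affine
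spaces. So the classes of their closures are a $\Lambda$-basis of $H$. The
matrix of their restrictions to the fixed points is triangular, with
determinant
\begin{equation}
\label{det1}
\Delta=\prod_\la\ \prod_{w\in T_\la,\ \xi(w)<0}w.
\end{equation}
As $\Delta\neq0$, we may regard elements of $H$ as functions of the fixed
point.

\subsection{Tautological classes}
\label{taut}
Call a family $U=(U^\mu)$ of virtual characters of constant rank, indexed by
the fixed points, {\em tautological} if every function $\mu\mapsto\ch_rU^\mu$
lies in $A$. It is equivalent to ask this of the Chern classes. Such families
form a ring containing the constant families. If $0\ne w\in\BZ\hbar+\BZ\hbar'$
and $(e^w-1)U$ is tautological, then so is $U$. This follows by induction on
$r$, since $\ch_{r+1}((e^w-1)U)$ is $w\ch_rU$ plus a combination of the
$\ch_sU$ with $s<r$.

Let $V_i^\mu=\sum e^{p_b}$, summed over the boxes of $\mu$ of color $i$.
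By~\eqref{QY},
\begin{equation}
\label{QV}
Q_i=e^{\omega_i}+(1-e^\hbar)(V_{i-1}-V_i).
\end{equation}
Up to a shift of $u$, the series $\bh_i(u)$ is the Chern series of
$e^{-\hbar}Q_{i+1}-Q_i$, so this family is tautological. The telescoping sums
\begin{align*}
\sum_{k=0}^{n-1}e^{-k\hbar}(e^{-\hbar}Q_{i+k+1}-Q_{i+k})
&=(e^{-n\hbar-\hbar'}-1)Q_i,\\
\sum_{k=0}^{n-1}(Q_{i-k}-e^{\omega_{i-k}})&=(1-e^\hbar)(e^{\hbar'}-1)V_i
\end{align*}
now show that all $Q_i$, and then all $V_i$, are tautological.

\subsection{A pairing}
Consider the abelian group of sequences $F=(W_i,V_i)_{i\in\BZ}$ of pairs of
virtual characters which are multiplied by $e^{\hbar'}$ under $i\mapsto i-n$.
Put $Q_i=W_i+(1-e^\hbar)(V_{i-1}-V_i)$ and define a biadditive pairing
$$\sN(F,F')=\sum_{i\in\BZ/n}
\bigl(Q_i^\vee V'_i+e^{-\hbar}V_i^\vee W'_{i+1}\bigr).$$
We identify a diagram $\la$ with $(e^{\omega_i},V_i^\la)$, in accordance
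with~\eqref{QV}. For $l\in\BZ/n$ the boxes $(i,j,a)\in\la$ with $j\equiv l$
form a Young diagram $\la^l$. We identify it with the sequence whose $V_i$
counts only these boxes, and whose $W_i$ is $e^{\omega_i}$ for $i\equiv l$ and
$0$ otherwise. Thus $\la=\sum_l\la^l$.

\begin{lem}
\label{pairing}
a) $T_\la=\sN(\la,\la)$.

b) $\sN(\la^l,\mu^m)$ has nonnegative coefficients, and its weights lie in
$\omega_m-\omega_l+\BZ\hbar+\BZ\hbar'$.

c) If $\mu^l\not\subset\la^l$, then $\sN(\la^l,\mu^l)$ contains the weight $0$.
\end{lem}

\begin{proof}
a) Both sides vanish for the empty diagram. If $\mu=\la+b$ with $b$ of color
$i$, the definition gives $\sN(\la,\mu-\la)=e^{p_b}(Q_i^\la)^\vee$ and
$\sN(\mu-\la,\mu)=e^{-p_b-\hbar}Q_{i+1}^\mu$. Their sum is
$\sN(\mu,\mu)-\sN(\la,\la)$, and by Lemma~\ref{tangent} it equals
$T_\mu-T_\la$.

b) Let $U$ be the vector space with the boxes of $\la^l$ as a basis. Let $Z_1$
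increase $a$ by one and $Z_2$ increase $i$ by one, boxes outside $\la^l$ being
read as $0$. These operators commute and generate $U$ from the corner
$v=(l,l,0)$. Put $\sigma=\hbar'/n$ and $\theta_l=\omega_l+l\sigma$, and give a
box $b$ of color $i$ the weight $p_b+i\sigma$. Then $Z_1,Z_2,v$ have weights
$\hbar,\sigma,\theta_l$. Define $U',v'$ in the same way from $\mu^m$, and put
$G=\operatorname{Hom}(U,U')$. We have a complex of graded spaces
\begin{gather*}
G\longrightarrow e^{-\hbar}G\oplus e^{-\sigma}G\oplus e^{-\theta_l}U'\oplus
e^{\theta_m-\hbar-\sigma}U^\vee\longrightarrow e^{-\hbar-\sigma}G,\\
g\mapsto([Z_1,g],[Z_2,g],g(v),0),\qquad
(g_1,g_2,u',f)\mapsto[Z_2,g_1]-[Z_1,g_2]+v'\otimes f.
\end{gather*}
The first map is injective because $v$ generates $U$. The second is surjective,
because a map $U'\to U$ orthogonal to its image under the trace pairing
commutes with $Z_1,Z_2$ and kills $v'$. So the middle cohomology has character
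$$(1-e^{-\hbar})(e^{-\sigma}-1)U^\vee U'+e^{-\theta_l}U'
+e^{\theta_m-\hbar-\sigma}U^\vee.$$
Substitute $U=\sum_{i\in\BZ/n}e^{i\sigma}V_i$ and likewise for $U'$. The terms
in which $\hbar'$ has an integer coefficient add up to $\sN(\la^l,\mu^m)$. This
proves~b).

c) For $m=l$, the element $(0,0,v',0)$ is a cocycle of weight $0$. If it is a
coboundary, some $g$ commutes with $Z_1,Z_2$ and sends $v$ to $v'$. Then every
monomial in $Z_1,Z_2$ that kills $v$ kills $v'$, so $\mu^l\subset\la^l$.
\end{proof}

\subsection{Triangular classes}
\label{classes}
Choose a total order $\prec$ on $\BZ/n$. For each $\la$ define a function of
$\mu$ by
$$\alpha_\la(\mu)=\prod_{l\in\BZ/n}c_{\mathrm{top}}
\Bigl(\sN\bigl(\la^l,\ \mu-\textstyle\sum_{m\prec l}\la^m\bigr)\Bigr).$$
Here $c_{\mathrm{top}}$ is the Chern class whose degree is the virtual rank.
This rank does not depend on $\mu$, and it is nonnegative (take $\mu=\la$).
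By~\ref{taut}, $\alpha_\la\in A$.

Let $\mu\ne\la$, and let $l$ be the first index with $\mu^l\ne\la^l$. By
Lemma~\ref{pairing}~b), the $l$-th factor of $\alpha_\la(\mu)$ is the product
of the weights of $\sum_{m\succeq l}\sN(\la^l,\mu^m)$. By~c), it vanishes
unless $|\mu^l|<|\la^l|$. So the matrix $(\alpha_\la(\mu))$ is triangular for
the lexicographic order of the sequences $(|\la^l|)_l$, with determinant
\begin{equation}
\label{det2}
\Delta_\prec=\prod_\la\ \prod_{l\preceq m}\eu\,\sN(\la^l,\la^m).
\end{equation}

\subsection{Proof of Theorem~\ref{onto}}
\label{finish}
It suffices to show that $A_\fm=H_\fm$ for every maximal ideal
$\fm\subset\Lambda$. The matrix of the $\alpha_\la$ in the basis
of~\ref{cells} has determinant $\Delta_\prec/\Delta$. So we need an order
$\prec$ for which this ratio is a unit in $\Lambda_\fm$.

The field $\Lambda/\fm$ contains $\BC(\hbar,\hbar')$. Hence there is a
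$\BQ$-linear map $\varphi:\Lambda/\fm\to\BQ$ that agrees with $\xi$ on $\hbar$
and $\hbar'$. The additive function $\eta(w)=\xi(w)-\varphi(w\bmod\fm)$ on
weights kills $\hbar$ and $\hbar'$, and equals $\xi$ on the weights lying in
$\fm$. Choose $\prec$ so that $l\prec m$ implies
$\eta(\omega_l)\ge\eta(\omega_m)$.

By Lemma~\ref{pairing}, the weights of $T_\la$ are distributed among the
summands $\sN(\la^l,\la^m)$. If a weight $w$ of this summand lies in $\fm$,
then
$$0\ne\xi(w)=\eta(w)=\eta(\omega_m)-\eta(\omega_l),$$
so $\xi(w)<0$ exactly when $l\preceq m$. Thus~\eqref{det1} and~\eqref{det2}
have the same linear factors in $\fm$, with the same multiplicities. All their
other factors are units in $\Lambda_\fm$. \qed

\end{document}
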